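\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dr}{\mathtt{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\normalsize\textbf{FROM MOMENTS TO THE LAW: SERIES EXPANSIONS FOR EXPONENTIAL FUNCTIONALS OF SUBORDINATORS AT A FIXED TIME}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
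\maketitle

\paragraph{Abstract} Barker and Savov expanded the Mellin transform of $\int_0^te^{-X_s}ds$, for a subordinator $X$, in a series of exponentials in $t$. We strengthen this to an expansion of the law itself. The distribution function and the density are given by absolutely convergent series on the whole interior of the support. This holds for every unbounded complete Bernstein function. More generally, it holds for an unbounded Laplace exponent whenever the L\'evy density, written in the variable $v=e^y-1$, is holomorphic in the right half-plane and has an integrable majorant there. Conversely, the expansion forces holomorphy in the same half-plane, so it fails for many subordinators for which the moment formula is true. We also show that the assumption on the majorant cannot be deleted.

\paragraph{Keywords:} L\'evy processes; Exponential functionals; Dirichlet series; Complex analysis

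\section{Introduction, Background and Motivation}

Let $X$ be a possibly killed subordinator with Laplace exponent $\phi$ and drift $\dr$, and let $I_\phi(t)=\int_0^te^{-X_s}ds$. Write $W_\phi$ for the Bernstein-gamma function of $\phi$, and put $\phi_{(k)}(z)=\phi(z+k)-\phi(k)$ for $k\ge1$. Barker and Savov \cite[Theorem 2.14]{BS} proved that, for $\Re z>0$,
\begin{equation}\label{eq:BS}
\Eb[I_\phi^z(t)]=\frac{\Gamma(z+1)}{W_\phi(z+1)}-\sum_{k=1}^\infty\frac{\prod_{j=1}^k[\phi(z+j)-\phi(k)]}{\prod_{j=1}^{k-1}[\phi(j)-\phi(k)]}\,\frac{e^{-\phi(k)t}}{\phi(k)}\,\frac{\Gamma(z+1)}{W_{\phi_{(k)}}(z+1)},
\end{equation}
provided that the lower Matuszewska index of $\phi'$ exceeds $-1$.

Our aim is to replace the moments in this formula by the distribution. Clearly $I_\phi(t)\le b(t):=\int_0^te^{-\dr s}ds$. Let $F_0$ and $F_k$ be the distribution functions of $I_\phi(\infty)$ and $I_{\phi_{(k)}}(\infty)$. Our main result, Theorem \ref{thm:main}, is the identity
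\begin{equation}\label{eq:intro}
\Pb(I_\phi(t)\le x)=F_0(x)+\sum_{k=1}^\infty\frac{e^{-\phi(k)t}}{\phi(k)\prod_{j=1}^{k-1}[\phi(k)-\phi(j)]}\,\frac{d^kF_k}{dx^k}(x),\qquad 0<x<b(t),
\end{equation}
together with its differentiated form and a bound on the terms. It applies to the stable, tempered stable, gamma and inverse Gaussian subordinators, with or without drift and killing. In fact it applies to all unbounded complete Bernstein functions, however slowly they grow.

Formula \eqref{eq:intro} is \eqref{eq:BS} with the Mellin transform inverted term by term. This inversion is not always legitimate, and its validity depends on a complex-analytic property of the jumps. Let $\nu$ be the image of the L\'evy measure under $y\mapsto e^y-1$, and let $\phi$ be unbounded. We prove the following.
\begin{enumerate}
\item If $\nu$ has a density which is holomorphic in the right half-plane and has an integrable majorant there, then \eqref{eq:intro} holds.
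\item If \eqref{eq:intro} holds, even with other coefficients, then $\nu$ has a density which is holomorphic in the right half-plane.
\item Holomorphy without a growth restriction does not imply \eqref{eq:intro}.
\end{enumerate}
Thus the required domain of holomorphy is determined exactly. We do not determine the weakest possible growth restriction.

The problem of describing the law of $I_\phi(t)$ goes back to Carmona, Petit and Yor \cite{CPY}; see \cite{BY,MS} for surveys of exponential functionals and their applications. Salminen and Vostrikova \cite{SV} computed the integer moments, and Vostrikova \cite{V} derived Kolmogorov equations for the law. The closest work after \cite{BS} is that of Palmowski, Sariev and Savov \cite[Section 2.3]{PSS}. They prove \eqref{eq:BS}, also for some $z$ with negative real part, when $\phi$ is unbounded, $x^2\phi'(x)\to\infty$ and $\limsup_{x\to\infty}\phi'(x)/\phi'(2x)<\infty$. Their results concern moments. They note that Brownian motion with drift \cite{Y} is the only L\'evy process for which they know a reasonably explicit fixed-time density. Series for the density at $t=\infty$ are obtained in \cite{HSX} for integer-valued subordinators.

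Since $I_\phi(t)$ has the law of a generalised Ornstein--Uhlenbeck process at time $t$, see \cite{CPY}, one may read \eqref{eq:intro} as a non-self-adjoint eigenfunction expansion. Expansions of this kind, with co-eigenfunctions of Rodrigues type, were developed for generalised Laguerre semigroups by Patie and Savov \cite{PS21}. Our method is different. We bound the Stieltjes transforms of the coefficients by a maximum principle for a non-local equation in the complex plane. The converse rests on the classical subharmonicity technique of Hartogs.

Section \ref{sec:main} fixes notation and states the results. The expansion is proved in Section \ref{sec:suff} and the converse statements in Section \ref{sec:nec}. Section \ref{sec:aux} supplies the proofs of the lemmas used in those two sections.

\section{Main Results}\label{sec:main}

\subsection{Preliminary Definitions and Notation}

We write $\Cb_{(a,\infty)}=\{z\in\Cb:\Re z>a\}$, $x_+=\max\{x,0\}$, and $\log_0$ for the principal logarithm. Throughout,
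\[
\phi(z)=\phi(0)+\dr z+\int_0^\infty(1-e^{-zy})\Pi(dy)
\]
is a non-constant Bernstein function and $\overline\Pi(y)=\Pi((y,\infty))$. The function $\phi$ is unbounded exactly when $\dr>0$ or $\Pi$ is infinite. The upper bound $b$ and its inverse $T$ are
\[
b(t)=\frac{1-e^{-\dr t}}{\dr},\qquad T(x)=-\frac{\log_0(1-\dr x)}{\dr}.
\]
If $\dr=0$, these mean $b(t)=t$ and $T(x)=x$, and $1/\dr=\infty$. We put
\[
H(t,x)=\Pb(I_\phi(t)\le x).
\]

\begin{definition}
Let $\lambda_0=0$, $D_0=1$, $\phi_{(0)}=\phi$, and for $k\ge1$ let
\[
\lambda_k=\phi(k),\qquad D_k=\prod_{j=0}^{k-1}(\lambda_k-\lambda_j),\qquad\phi_{(k)}(z)=\phi(z+k)-\phi(k).
\]
For $k\ge0$, let $X^{(k)}$ be a subordinator with exponent $\phi_{(k)}$. Its exponential functional is denoted by $I_k(t)$, and $F_k$ is the distribution function of $I_k:=I_k(\infty)$.
\end{definition}

\begin{definition}[Analyticity conditions]\label{def:AB}
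Let $\nu$ be the image of $\Pi$ under $y\mapsto v=e^y-1$. For $\eps\in(0,1)$, let $\mathcal R_\eps=\{v\ne0:\Re v\ge\eps\min\{1,|v|\}\}$.
\begin{itemize}
\item[(A)] $\nu(dv)=n(v)dv$, where $n$ extends holomorphically to $\Cb_{(0,\infty)}$.
\item[(B)] For every $\eps\in(0,1)$ there is a non-increasing function $m_\eps$ on $(0,\infty)$ such that $|n(v)|\le m_\eps(|v|)$ on $\mathcal R_\eps$ and $\int_0^\infty\min\{1,r\}m_\eps(r)dr<\infty$.
\end{itemize}
\end{definition}
Condition (B) is the usual integrability condition on a L\'evy measure, imposed in complex directions as well.

We use two known facts. First, $\Eb[I_\phi^z(\infty)]=\Gamma(z+1)/W_\phi(z+1)$ for $\Re z>-1$, where $W_\phi(z+1)=\phi(z)W_\phi(z)$ and $W_\phi(1)=1$; see \cite{PS18}. This determines each $F_k$, and it contains the recurrence of \cite{CPY},
\begin{equation}\label{eq:rec}
\Eb[I_k^{z-1}]=\frac{\phi_{(k)}(z)}{z}\,\Eb[I_k^z],\qquad\Re z>0.
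\end{equation}
Second, a Dirichlet series $\sum_kc_ke^{-\lambda_kt}$ which converges at a real point $t_0$ converges uniformly in each sector $|\arg(t-t_0)|\le\theta<\pi/2$. Its sum is therefore bounded in such sectors and holomorphic in $\Cb_{(t_0,\infty)}$; see \cite[Chapter II]{W}.

\subsection{Series Expansion of the Law}

We begin with an elementary observation. It recasts \eqref{eq:BS} as a Taylor-type series, which makes sense for other test functions.

\begin{proposition}\label{prop:taylor}
Let $\phi$ be unbounded and $t>0$. Then
\begin{equation}\label{eq:taylor}
\Eb[f(I_\phi(t))]=\sum_{k=0}^\infty\frac{(-1)^ke^{-\lambda_kt}}{D_k}\,\Eb[f^{(k)}(I_k)]
\end{equation}
for $f(x)=e^{-px}$ with $p>0$, and for $f(x)=x^z$ with $\Re z>0$. In the second case \eqref{eq:taylor} coincides term by term with \eqref{eq:BS}.
\end{proposition}

Our main theorem removes the test function altogether.

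\begin{theorem}\label{thm:main}
Let $\phi$ be unbounded and satisfy \textup{(A)} and \textup{(B)}.
\begin{enumerate}
\item For each $k\ge0$, $F_k$ is of class $C^{k+1}$ on $(0,1/\dr)$. For $x_0\in(0,1/\dr)$ and $\tau>T(x_0)$ there is a constant $C$ such that
\begin{equation}\label{eq:coef}
\sup_{0<x\le x_0}\frac{|F_k^{(k)}(x)|+|F_k^{(k+1)}(x)|}{D_k}\le C\,\frac{\phi'(k)}{\phi(k)}\,e^{\tau\phi(k)},\qquad k\ge1.
\end{equation}
\item The function $H$ is real analytic on $\{(t,x):t>0,\ 0<x<b(t)\}$. On this set,
\begin{equation}\label{eq:law}
H(t,x)=\sum_{k=0}^\infty\frac{e^{-\lambda_kt}}{D_k}F_k^{(k)}(x),\qquad
\partial_xH(t,x)=\sum_{k=0}^\infty\frac{e^{-\lambda_kt}}{D_k}F_k^{(k+1)}(x),
\end{equation}
and both series converge absolutely.
\end{enumerate}
\end{theorem}

Since $0<I_\phi(t)\le b(t)$, formula \eqref{eq:law} describes the entire law. Recall that $\phi$ is a complete Bernstein function if $\Pi$ has a completely monotone density \cite{SSV}.

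\begin{corollary}\label{cor:CBF}
The conclusions of Theorem \ref{thm:main} hold for every unbounded complete Bernstein function.
\end{corollary}

\begin{remark}
For $s>0$ the function $\phi'\phi^{-1}e^{-s\phi}$ is decreasing. Comparison with an integral gives
\begin{equation}\label{eq:tail}
\sum_{k>N}\frac{\phi'(k)}{\phi(k)}e^{-s\phi(k)}\le\frac{e^{-s\phi(N)}}{s\phi(N)},\qquad N\ge1.
\end{equation}
With $s=t-\tau$, this and \eqref{eq:coef} bound the truncation error in \eqref{eq:law}, uniformly in $x\le x_0$. The coefficients are sometimes elementary. For example, if $\phi(z)=z+cz/(z+a)$ with $a,c>0$, then \eqref{eq:rec} shows that $I_k$ has the beta law with parameters $a+k+1$ and $ca/(a+k)$.
\end{remark}

\begin{remark}
The range $t>T(x)$ in Theorem \ref{thm:main} is optimal. Fix $x\in(0,1/\dr)$ and write $T=T(x)$. We have $H(t,x)=1$ for $t\le T$ and $H(t,x)<1$ for $t>T$. Since the sum of a Dirichlet series is analytic, the first identity in \eqref{eq:law} holds on no interval of times below $T$.

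If $\limsup_{y\to0}\overline\Pi(y)/\ln(1/y)=\infty$, as for stable subordinators, then that series diverges for every $t<T$. Indeed, let $c=(x-b(T/2))/2$ and $y\le1$. A jump larger than $y$ before time $T/2$ gives
\[
I_\phi(T+cy)\le x+cy-(1-e^{-y})(x-b(T/2))\le x.
\]
Hence $0<1-H(T+cy,x)\le e^{-T\overline\Pi(y)/2}$. Along a sequence $y\to0$, this is smaller than every power of $y$. So the sum of the series has no analytic continuation across $T$.
\end{remark}

\subsection{Necessity of the Analyticity Condition}

The next theorem involves no assumption on the coefficients of the expansion.

\begin{theorem}\label{thm:conv}
\begin{enumerate}
\item Let $w_0>1$. Suppose that, for every $x$ in some open subinterval of $(0,1/(\dr w_0))$, the function $H(\cdot,x)$ is real analytic at $T(w_0x)$. Then $\nu$ has a real analytic density near $w_0-1$.
\item Suppose that, for every sufficiently small $x>0$, there are numbers $c_k(x)$ with
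\begin{equation}\label{eq:any}
H(t,x)=\sum_{k=0}^\infty c_k(x)e^{-\lambda_kt}
\end{equation}
for all $t>T(x)$. Then \textup{(A)} holds.
\item There is a driftless subordinator which satisfies \textup{(A)} and $\phi'(z)\sim\frac12z^{-1/2}$ as $z\to\infty$, and has the following property. Every open subinterval of $(0,\infty)$ contains a point $x$ at which no expansion \eqref{eq:any} is valid for all large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
By part 2, formula \eqref{eq:intro} fails if $\Pi\neq0$ has an atom or has bounded support. Real analyticity of the L\'evy density is not enough either. Take $\dr=0$ and
\[
n(v)=\frac{1}{v^{3/2}\,((v-a)^2+1)},\qquad a\in\Rb.
\]
For every $a$, the function $\phi'$ is regularly varying with index $-1/2$, so \cite{BS} applies. If $a\le0$, then (A) and (B) hold, with $m_\eps(r)=C_\eps r^{-3/2}(1+r)^{-2}$. If $a>0$, the poles $a\pm i$ violate (A). Hence \eqref{eq:intro} holds if and only if $a\le0$.
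\end{remark}

\section{Proofs for the Series Expansion}\label{sec:suff}

We first record the negative moments of $I_k$ for $k\ge1$; compare \cite{BY}. The function $\phi_{(k)}(z)/z$ is holomorphic on $\Cb_{(-k,\infty)}$. So \eqref{eq:rec} continues $\Eb[I_k^z]$ holomorphically to $\Cb_{(-k-1,\infty)}$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{W}. Therefore these moments are finite, and \eqref{eq:rec} holds for $\Re z>-k$. Applying it $k$ times gives, for $\Re z>0$,
\begin{align}
z(z-1)\cdots(z-k+1)\,\Eb[I_k^{z-k}]&=\Eb[I_k^z]\prod_{j=1}^k[\phi(z+j)-\phi(k)],\label{eq:shift}\\
\frac{(k-1)!}{D_k}\,\Eb[I_k^{-k}]&=\frac{\phi'(k)}{\phi(k)}=:a_k.\label{eq:ak}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:taylor}]
The process $X^{(k+1)}$ is an Esscher transform of $X^{(k)}$, so
\[
\Eb\big[e^{-X^{(k)}_s}g(I_k(s))\big]=e^{-(\lambda_{k+1}-\lambda_k)s}\,\Eb[g(I_{k+1}(s))]
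\]
for measurable $g\ge0$. Integrating the derivative of $s\mapsto f^{(k)}(I_k(s))$, we obtain
\[
\Eb[f^{(k)}(I_k(t))]=\Eb[f^{(k)}(I_k)]-\int_t^\infty e^{-(\lambda_{k+1}-\lambda_k)s}\,\Eb[f^{(k+1)}(I_{k+1}(s))]\,ds.
\]
Fubini's theorem applies because $\Eb|f^{(k)}(I_k(s))|$ is bounded in $s\ge t$ for each $k$. For $f(x)=x^z$ and $k\geq1$, this follows from $te^{-X_t^{(k)}}\le I_k(s)\le I_k$ and $\Eb[e^{kX_t^{(k)}}]<\infty$. Iterating, we find that the left side of \eqref{eq:taylor} equals the sum of the terms with $k<N$ plus the remainder
\begin{equation}\label{eq:rem}
(-1)^N\int_{t<s_1<\dots<s_N}\prod_{j=1}^Ne^{-(\lambda_j-\lambda_{j-1})s_j}\;\Eb[f^{(N)}(I_N(s_N))]\,ds_1\cdots ds_N.
\end{equation}
Here we used that the product of exponentials alone integrates to $e^{-\lambda_Nt}/D_N$.

For $f(x)=e^{-px}$, denote \eqref{eq:rem} by $R_N(t,p)$. In this case the identity also holds at $t=0$, and all terms and remainders are non-negative. Hence $R_N(t,p)$ is non-increasing in $N$ and is at most $\min\{1,p^N/D_N\}$. Shift each $s_j$ by $t$ and use that $I_N(\cdot)$ increases. This gives
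\[
0\le R_N(t,p)\le e^{-\lambda_Nt}R_N(0,p)\le e^{-\lambda_Nt}\longrightarrow0.
\]

For $f(x)=x^z$ and $N>\Re z$, we have $(-1)^Nf^{(N)}(x)=\Gamma(-z)^{-1}\int_0^\infty p^Ne^{-px}p^{-z-1}dp$. So \eqref{eq:rem} equals $\Gamma(-z)^{-1}\int_0^\infty R_N(t,p)p^{-z-1}dp$, which tends to $0$ by dominated convergence. The last assertion follows from \eqref{eq:shift}.
\end{proof}

We study the coefficients in \eqref{eq:law} through their Stieltjes transforms
\begin{equation}\label{eq:hk}
h_k(\xi)=\frac{(k-1)!}{D_k}\,\Eb[(\xi+I_k)^{-k}],\qquad\xi\in\Cb\setminus(-\infty,0],\quad k\ge1,
\end{equation}
and the operator $Kh(\xi)=\int_0^\infty[h(\xi+\xi v)-h(\xi)]\nu(dv)$. The following lemma is proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:h}
Let $\phi$ be unbounded and $k\geq1$. On $\Cb\setminus(-\infty,0]$,
\begin{equation}\label{eq:ode}
(1+\dr\xi)h_k'(\xi)+(\lambda_k-\phi(0))h_k(\xi)+Kh_k(\xi)=0.
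\end{equation}
If $\Re\xi\ge0$ and $\xi\neq0$, then $|h_k(\xi)|\le a_k$ and $|h_k'(\xi)|\le\lambda_ka_k$. For $t>0$ and $\xi>0$,
\begin{equation}\label{eq:stieltjes}
\int_0^\infty\frac{H(t,x)-F_0(x)}{\xi+x}\,dx=\sum_{k=1}^\infty e^{-\lambda_kt}h_k(\xi).
\end{equation}
\end{lemma}

To invert \eqref{eq:stieltjes}, we must carry the bounds from the right half-plane to the cut. This is the central estimate of the paper.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem \ref{thm:main}, let $x_0\in(0,1/\dr)$ and $\tau>T(x_0)$. There is a constant $C$ such that
\begin{equation}\label{eq:key}
|h_k(\xi)|+|h_k'(\xi)|\le Ca_ke^{\tau\lambda_k},\qquad k\ge1,\quad\Re\xi\ge-x_0,\quad\Im\xi>0.
\end{equation}
Moreover, $h_k$ and $h_k'$ extend continuously from the upper half-plane to $(-1/\dr,0)$.
\end{proposition}

The idea is the following. As defined, $Kh(\xi)$ involves points far to the left of $\xi$, where $h$ may be much larger. Condition (A) lets us integrate instead along a level curve of the bound we are aiming for. The operator $K$ then becomes a term of lower order.

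\begin{proof}
Choose $\eps\in(0,1)$ such that $L:=x_0+2\eps<1/\dr$ and $(1+\eps)T(x_0+\eps)<\tau$. Put $\kappa=1-\dr L>0$. Write $h=h_k/a_k$ and $\lambda=\lambda_k$, and fix $\eta\in(0,\eps)$. The constants below do not depend on $k$ or $\eta$. Define
\[
\psi(\xi)=-\Re\xi+(\eps-\Im\xi)_+,\qquad U_x=\{\xi:\Im\xi\ge\eta,\ \psi(\xi)\le x\},\quad0\le x<L.
\]
By \eqref{eq:hk}, $h$ and $h'$ are bounded on $\{\Im\xi\ge\eta\}$, and $h(\xi)\to0$ uniformly as $\Im\xi\to\infty$.

\paragraph{Step 1: changing the contour.} Let $\xi=-a+is\in U_x$ with $a>0$, so that $a<L$. Consider the path which leaves $\xi$ in the direction $-1+i$ until it reaches height $\eps$, and then rises vertically. If $s\ge\eps$, the first part is absent. The function $\psi$ is constant on this path, so the path stays in $U_x$. Let $\gamma_\xi$ be its image under $\xi'\mapsto v=(\xi'-\xi)/\xi$.

We claim that $\gamma_\xi\setminus\{0\}\subset\mathcal R_c$, where $c=\eps/(4L+2\eps)<1/2$. Write $\xi'-\xi=(-1+i)\rho_1+i\rho_2$, where $\rho_1,\rho_2\ge0$ correspond to the two parts of the path. Then
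\[
\Re v=\frac{(a+s)\rho_1+s\rho_2}{|\xi|^2}\ge\frac{\rho_1}{|\xi|}+\frac{s\rho_2}{|\xi|^2},\qquad|v|\le\frac{\sqrt2\,(\rho_1+\rho_2)}{|\xi|}.
\]
If $s\ge\eps/2$, then $s/|\xi|\ge2c$, so $\Re v\ge c|v|$. The same conclusion holds if $\rho_2=0$. In the remaining case $\rho_1=\eps-s>\eps/2$ and $|\xi|\le L+\eps/2$, so $\Re v\ge2c$. This proves the claim.

Let $m=m_c$. The modulus $|v|$ increases along $\gamma_\xi$. The arcs of the circles $|v|=r$ between $(0,\infty)$ and $\gamma_\xi$ lie in $\mathcal R_c$. On these arcs $\Im(\xi+\xi v)\ge\eta$, because $\xi v$ stays in the closed second quadrant. Monotonicity and integrability of $m$ give $r^2m(r)\to0$ as $r\to0$ and $rm(r)\to0$ as $r\to\infty$. Hence, by Cauchy's theorem,
\begin{equation}\label{eq:contour}
Kh(\xi)=\int_{\gamma_\xi}[h(\xi+\xi v)-h(\xi)]\,n(v)\,dv.
\end{equation}
The point of $\gamma_\xi$ at arclength $r$ has modulus at least $r/2$. Therefore, if $|h|\le M$ and $|h'|\le M_1$ on $U_x$, then
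\begin{equation}\label{eq:Kbound}
|Kh(\xi)|\le M\,\Theta\Big(\frac{|\xi|M_1}{M}\Big),\qquad\Theta(q):=\int_0^\infty\min\{2,rq\}\,m(r/2)\,dr.
\end{equation}
The function $\Theta$ is non-decreasing, and $\Theta(\alpha q)\le\alpha\Theta(q)$ for $\alpha\ge1$. By dominated convergence, $\Theta(q)=o(q)$ as $q\to\infty$.

\paragraph{Step 2: bounding the derivative.} Let $\beta=(1+\eps)\lambda+C_0$, where $C_0\ge1$ will be chosen in Step 3. Put
\[
\omega(x)=\beta T(x)-\ln\Big(1-\frac xL\Big),\qquad\text{so that}\qquad\omega'(x)=\frac{\beta}{1-\dr x}+\frac1{L-x}.
\]
Let $A$ be the larger of $1$ and
\begin{equation}\label{eq:sup}
\sup\big\{|h(\xi)|e^{-\omega(\psi(\xi))}:\Im\xi\ge\eta,\ 0\le\psi(\xi)<L\big\}.
\end{equation}
This number is finite. Fix $x\in[0,L)$. Since $|h|\le1$ for $\Re\xi\ge0$, we have $|h|\le M:=Ae^{\omega(x)}$ on $U_x$. We claim that
\begin{equation}\label{eq:deriv}
M_1:=\sup_{U_x}|h'|\le C_1\,\omega'(x)\,M,
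\end{equation}
where $C_1$ depends on neither $x$ nor $C_0$. Let $\xi\in U_x$. There are three cases.

If $\Re\xi\ge0$, then $|h'(\xi)|\le\lambda\le\omega'(x)M$ by Lemma \ref{lem:h}.

If $\Im\xi\ge2$, let $\varrho=1/(2\omega'(x))$. Then $\varrho\le\frac12\min\{1,L-x\}$, so $\omega'\le2\omega'(x)$ on $[x,x+\varrho]$. The disc of radius $\varrho$ about $\xi$ lies in $U_{x+\varrho}$, where $|h|\le eM$. Cauchy's estimate gives $|h'(\xi)|\le2e\,\omega'(x)M$.

If $\Re\xi<0$ and $\Im\xi\le2$, then \eqref{eq:ode}, \eqref{eq:Kbound} and $\Theta(q)=o(q)$ give
\[
\kappa|h'(\xi)|\le\lambda M+M\,\Theta\big((L+2)M_1/M\big)\le(\lambda+C_2)M+\tfrac\kappa2M_1.
\]
Since $M_1<\infty$ and $\omega'(x)\ge\max\{1,\lambda\}$, the three cases together prove \eqref{eq:deriv}.

\paragraph{Step 3: the maximum principle.} We show that $A=1$ if $C_0$ is large. Suppose that $A>1$. The function in \eqref{eq:sup} tends to $0$ as $\psi(\xi)\to L$ and as $\Im\xi\to\infty$. So the supremum is attained at some point $\xi$. There $|h(\xi)|>1$, which forces $\Re\xi<0$. Put $x=\psi(\xi)\in(0,L)$ and $\mu=\omega'(x)$. Then $|h(\xi)|=M$ is the maximum of $|h|$ on $U_x$. Differentiating in the horizontal direction gives
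\[
\Re\frac{h'(\xi)}{h(\xi)}=-\mu.
\]

First suppose that $\Im\xi\le3L+1$. Since $|1+\dr\xi|\ge1-\dr x$, relations \eqref{eq:ode}, \eqref{eq:Kbound} and \eqref{eq:deriv} yield
\begin{equation}\label{eq:low}
(1-\dr x)\mu\le\lambda+\Theta\big((4L+1)C_1\mu\big).
\end{equation}

Now suppose that $\Im\xi>3L+1$. Here the factor $|\xi|$ in \eqref{eq:Kbound} is not bounded, and we use the positivity of $\nu$ instead. The vertical derivative also vanishes at $\xi$, so $h'(\xi)/h(\xi)=-\mu$. Moreover $\Re\xi=-x$. The contour $\gamma_\xi$ is the ray $\{re^{-i\theta}:r\geq0\}$, where $\theta=\arg\xi-\pi/2$ satisfies $0<\theta\le1/3$ and $\theta|\xi|\le2L$.

For $0\le\theta'\le\theta$, the disc of radius $r/2$ about $re^{-i\theta'}$ lies in $\{|\arg v|\le\pi/3\}\subset\mathcal R_c$. Cauchy's estimate gives $|n'(re^{-i\theta'})|\le2m(r/2)/r$, and hence
\[
|e^{-i\theta}n(re^{-i\theta})-n(r)|\le3\theta\,m(r/2).
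\]
Inserting this in \eqref{eq:contour}, we get
\[
\Re\frac{Kh(\xi)}{h(\xi)}\le\int_0^\infty\Big(\Re\frac{h(\xi+ir|\xi|)}{h(\xi)}-1\Big)n(r)\,dr+3\theta\,\Theta(|\xi|C_1\mu).
\]
The integral is non-positive, because $n(r)\ge0$ and $|h(\xi+ir|\xi|)|\le|h(\xi)|$. The last term is at most $6L\,\Theta(C_1\mu)$. Dividing \eqref{eq:ode} by $h(\xi)$ and taking real parts, we obtain
\begin{equation}\label{eq:high}
(1-\dr x)\mu\le\lambda+6L\,\Theta(C_1\mu).
\end{equation}

By the definition of $\omega$, we have $(1-\dr x)\mu\ge(1+\eps)\lambda$ and $\mu\ge C_0$. So each of \eqref{eq:low} and \eqref{eq:high} implies
\[
\frac{\eps\kappa}{1+\eps}\,\mu\le C_3\,\Theta(\mu),
\]
with $C_3$ independent of $C_0$. As $\Theta(q)=o(q)$, we can fix $C_0$, independently of $k$ and $\eta$, so that this fails for all $\mu\ge C_0$. With this choice, $A=1$.

\paragraph{Step 4: conclusion.} Take $x=x_0+\eps$ and let $\eta\to0$. On the convex set $U=\{\Im\xi>0,\ \psi(\xi)\le x\}$ we obtain
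\[
|h|+|h'|\le(1+C_1\omega'(x))e^{\omega(x)}\le C_4(1+\lambda)e^{(1+\eps)T(x_0+\eps)\lambda}.
\]
The set $U$ contains $\{\Re\xi\ge-x_0,\ \Im\xi>0\}$, so \eqref{eq:key} follows from the choice of $\eps$.

In particular, $h$ is bounded and Lipschitz on $U$, and extends continuously to $\overline U$. Parametrise \eqref{eq:contour} by arclength $r$, and let $\xi$ tend to a point of $(-x_0,0)$. The integrand converges for all but one value of $r$, and it is dominated by a multiple of $\min\{1,r\}m(r/2)$. Thus $Kh$ extends continuously to $(-x_0,0)$, and by \eqref{eq:ode} so does $h'$. Since $x_0<1/\dr$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\ge1$, put $c_k(x)=-\pi^{-1}\Im h_k(-x+i0)$. By Proposition \ref{prop:key}, $c_k$ is of class $C^1$ on $(0,1/\dr)$, and $|c_k|+|c_k'|\le Ca_ke^{\tau\lambda_k}$ on $(0,x_0]$. Let $P_\eta(x)=\pi^{-1}\eta/(x^2+\eta^2)$ be the Poisson kernel. By \eqref{eq:hk},
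\[
-\frac1\pi\Im h_k(-x+i\eta)=\frac1{D_k}\,\partial_x^{k-1}\,\Eb[P_\eta(x-I_k)].
\]
Letting $\eta\to0$ shows that $F_k^{(k)}=D_kc_k$ as distributions on $(0,1/\dr)$. As $F_k$ is right-continuous, part 1 follows for $k\ge1$.

Let $t>\tau>T(x_0)$. By \eqref{eq:key}, complex conjugation and \eqref{eq:tail}, the series in \eqref{eq:stieltjes} converges uniformly on the domain $\Cb_{(-x_0,\infty)}\setminus(-x_0,0]$. By the identity theorem, \eqref{eq:stieltjes} holds throughout this domain. Put $\xi=-x+i\eta$, take imaginary parts and let $\eta\to0$. This gives
\begin{equation}\label{eq:diff}
H(t,x)-F_0(x)=\sum_{k=1}^\infty e^{-\lambda_kt}c_k(x)
\end{equation}
for almost every $x\in(0,x_0)$. The left side is right-continuous in $x$ and the right side is continuous, so \eqref{eq:diff} holds for every such $x$. As $x_0<b(t)$ is arbitrary, this is the first identity in \eqref{eq:law}.

For $\tau'>\tau$, the series in \eqref{eq:diff} is holomorphic in $t\in\Cb_{(\tau',\infty)}$ and bounded there, uniformly in $x\le x_0$. Lemma \ref{lem:joint} below, whose proof does not use this section, shows that $H$ is real analytic. Finally, by the bound on $c_k'$, the right side of \eqref{eq:diff} is of class $C^1$ in $x$ and may be differentiated term by term. Hence $F_0$ is of class $C^1$, and the second identity in \eqref{eq:law} follows.
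\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CBF}]
The completely monotone density $g$ of $\Pi$ is holomorphic on $\Cb_{(0,\infty)}$, and $|g(y)|\le g(\Re y)$. So $n(v)=g(\log_0(1+v))/(1+v)$ is holomorphic on $\Cb_{(0,\infty)}$, is non-increasing on $(0,\infty)$, and satisfies $|n(v)|\le n(|1+v|-1)$. Let $v\in\mathcal R_\eps$. If $|v|\le2$, then $|1+v|-1\ge\Re v\ge\eps|v|/2$. If $|v|\ge2$, then $|1+v|-1\ge|v|-1\ge|v|/2$. Thus (B) holds with $m_\eps(r)=n(\eps r/2)$.
\end{proof}

\section{Proofs for the Necessity of Analyticity}\label{sec:nec}

The L\'evy measure can be read off from $H$ in the limit $t\to0$ with $x/b(t)$ fixed. The difficulty is that our hypotheses provide no uniformity in this limit. We overcome it by continuing the law of $Y_t=I_\phi(t)/b(t)\in[0,1]$ to complex times. Let
\[
G(t,u)=\Pb(Y_t\le u)=H(t,b(t)u),\qquad\mathcal C(t,\zeta)=\int_0^1\frac{G(t,u)}{\zeta-u}\,du,
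\]
and let $\mathcal D=\{t\in\Cb:|\Im t|<\pi/\dr\}$. The next three lemmas are proved in Section \ref{sec:aux}. None of them requires (A) or (B).

\begin{lemma}\label{lem:time}
The function $\mathcal C$ extends holomorphically to $\mathcal D\times(\Cb\setminus[0,1])$. Moreover, for $w>1$,
\begin{equation}\label{eq:J}
\lim_{t\downarrow0}\frac wt\,G(t,1/w)=J(w):=\phi(0)+\int_0^\infty\Big(1-\frac{w-1}{v}\Big)_+\nu(dv).
\end{equation}
\end{lemma}

Differentiating \eqref{eq:J} twice in the sense of distributions gives
\begin{equation}\label{eq:J2}
\nu(dv)=v\,J''(1+v)\,dv\qquad\text{on }(0,\infty).
\end{equation}
For a sequence $(f_j)$ of functions on a set $E$, we call $\limsup_{j\to\infty}\sup_E|f_j|^{1/j}$ its \emph{rate} on $E$. We need the following form of the two-constants theorem.

\begin{lemma}\label{lem:two}
Let $(f_j)$ be holomorphic on a convex domain $\Omega\subset\Cb$, with rate at most $A$ on each compact subset. Let $S\subset\Omega$ be a closed segment of positive length, and let $0<B<A$. Suppose that the rate is at most $B$ at each point of $S$ other than its endpoints. Then:
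\begin{itemize}
\item[\textup{(a)}] the rate on each compact subset of $\Omega$ is strictly less than $A$;
\item[\textup{(b)}] for each $B'>B$, the rate is at most $B'$ on some neighbourhood of $S$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:joint}
Let $0<x_1<b(t_1)$. Suppose that the functions $H(\cdot,x)$, for $x$ near $x_1$, extend to uniformly bounded holomorphic functions on a common disc about $t_1$. Then there is a function $\Sigma^+$, holomorphic near $(t_1,x_1)\in\Cb^2$, such that $\Sigma^+(t,\xi)=\mathcal C(t,\xi/b(t))$ when $t$ is real and $\Im\xi>0$. Moreover, $H$ is real analytic near $(t_1,x_1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:conv}, part 1]
Let $\mathcal X_N$ be the set of $x$ in the given interval for which $H(\cdot,x)$ extends holomorphically, with modulus at most $N$, to the disc of radius $1/N$ about $T(w_0x)$. These sets cover the interval. By Baire's theorem, some $\mathcal X_N$ is dense in a neighbourhood of a point $x_1$. Put $t_1=T(w_0x_1)$. For $x\in\mathcal X_N$ near $x_1$, the function $H(\cdot,x)$ is holomorphic and bounded by $N$ on the disc of radius $1/(2N)$ about $t_1$. By right-continuity in $x$ and Vitali's theorem, the same is true for all $x$ near $x_1$. So Lemma \ref{lem:joint} applies.

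Let $u_0=1/w_0=x_1/b(t_1)$. For small $\eta>0$, consider the Taylor coefficients of $\mathcal C(t,\cdot)$ at $u_0+i\eta$. By Lemma \ref{lem:time} and Cauchy's estimates, they are holomorphic on $\mathcal D$, with rate at most $1/\eta$ on compact sets. For real $t$ near $t_1$, the function $\Sigma^+(t,b(t)\zeta)$ continues $\mathcal C(t,\zeta)$ to a fixed neighbourhood of $u_0$. So the rate at such $t$ is at most $1/(2\eta)$, provided that $\eta$ is small. By Lemma \ref{lem:two}(a), the rate is less than $1/\eta$ on a disc about $t=0$.

The Taylor series therefore defines a function $\mathcal C^+$ which is holomorphic near $(0,u_0)$. By Stieltjes inversion and right-continuity in $u$,
\begin{equation}\label{eq:Gext}
G(t,u)=\frac{i}{2\pi}\Big(\mathcal C^+(t,u)-\overline{\mathcal C^+(\bar t,\bar u)}\Big)
\end{equation}
for small $t>0$ and real $u$ near $u_0$. The right side extends $G$ holomorphically to a neighbourhood of $(0,u_0)$. By \eqref{eq:J}, this extension satisfies $G(0,\cdot)=0$ and $J(w)=w\,\partial_tG(0,1/w)$. Thus $J$ is real analytic near $w_0$, and \eqref{eq:J2} completes the proof.
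\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}, part 2]
For small $x$, the series \eqref{eq:any} extends $H(\cdot,x)$ holomorphically to $\Cb_{(T(x),\infty)}$. So part 1 applies for every $w_0>1$. Using the extension \eqref{eq:Gext}, put $\widetilde G(x,w)=G(T(xw),1/w)$. This function is holomorphic near $(0,w_0)$, and $\partial_x\widetilde G(0,w)=J(w)$. Write
\[
\widetilde G(x,w)=\sum_{j\ge0}f_j(x)(w-w_0)^j.
\]
The $f_j$ are holomorphic and have finite rate on a disc about $x=0$.

Let $0<r<w_0-1$. For all small $x>0$, we have $\Re T(xw)>T(x)$ whenever $|w-w_0|\le r$, because $T(xw)=xw+O(x^2)$. Also $\widetilde G(x,w)=H(T(xw),x)$ for real $w$ near $w_0$. Hence $(f_j)$ has rate at most $1/r$ at every small $x>0$. Apply Lemma \ref{lem:two}(b) to a segment with endpoint $0$, and then Cauchy's estimate. This shows that $\limsup_j|f_j'(0)|^{1/j}\le1/r$.

So the Taylor series of $J$ at $w_0$ converges in the disc $|w-w_0|<w_0-1$. These discs increase to $\Cb_{(1,\infty)}$ as $w_0\to\infty$, and $J$ is real analytic on $(1,\infty)$. Thus $J$ extends holomorphically to $\Cb_{(1,\infty)}$, and (A) follows from \eqref{eq:J2}.
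\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}, part 3]
Let $n_0$ be the density of $\nu$ for the exponent $\sqrt z$. Let $\mathcal N$ be the set of holomorphic functions on $\Cb_{(0,\infty)}$ which are non-negative and integrable on $(0,\infty)$. Give $\mathcal N$ the topology of simultaneous locally uniform and $L^1(0,\infty)$ convergence. It is completely metrisable. To $g\in\mathcal N$ we attach the driftless, unkilled subordinator with $n=n_0+g$. It satisfies (A). Since $\phi(z)-\sqrt z$ is a bounded Bernstein function, $\phi'(z)=\frac12z^{-1/2}+O(1/z)$.

Let $N\ge1$ be an integer, and let $Q$ be an open interval with positive rational endpoints. Say that a subordinator has property $(N,Q)$ if, for every $x\in Q$, the function $H(\cdot,x)$ extends holomorphically from $(N,\infty)$ to $\{\Re t>N,\ |\Im t|<1\}$, with modulus at most $N$. Suppose that, for each $x$ in some interval, \eqref{eq:any} holds for all large $t$. Dirichlet series are bounded in sectors, so the Baire argument of part 1 gives property $(N,Q)$ for some pair $(N,Q)$. There are countably many pairs. It therefore suffices to show that the set $\mathcal N_{N,Q}$ of $g\in\mathcal N$ with this property is closed and has empty interior.

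Property $(N,Q)$ passes to the limit when the measures $g(v)dv$ converge weakly to a finite measure on $(0,\infty)$. Indeed, the values $\phi(j)$ then converge. By \eqref{eq:mom} below, so do the moments of the bounded variable $I_\phi(t)$. Hence $H(t,x)$ converges for all rational $t$ and all $x$ outside a countable set. Vitali's theorem, monotonicity in $t$ and right-continuity in $x$ give the property for the limit. In particular, $\mathcal N_{N,Q}$ is closed.

Suppose that $g$ is an interior point of $\mathcal N_{N,Q}$, and put
\[
g_j(v)=g(v)+\delta\sqrt j\,e^{-j(v-a)^2}.
\]
The added term has $L^1$ norm at most $\delta\sqrt\pi$. It tends to $0$ uniformly on $|v|\le a/4$, where $\Re[(v-a)^2]\ge a^2/2$. So, for $\delta>0$ small and $a$ large, $g_j\in\mathcal N_{N,Q}$ for all large $j$. The limiting subordinator has property $(N,Q)$, while its measure $\nu$ has an atom at $a$. We may take $a$ so large that $(1+a)x>N$ on $Q$. This contradicts part 1 with $w_0=1+a$.
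\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:h}]
Put $\sigma_k(p)=p^k\,\Eb[e^{-pI_k}]/D_k\ge0$. For $\Re\xi>0$,
\begin{equation}\label{eq:hlap}
h_k(\xi)=\int_0^\infty e^{-p\xi}\sigma_k(p)\frac{dp}p.
\end{equation}
By \eqref{eq:rec},
\[
\sigma_k(p)=\frac1{D_k}\sum_{j\ge0}\frac{(-1)^jp^{k+j}}{\prod_{i=1}^j(\lambda_{k+i}-\lambda_k)},
\]
and this series is entire because $\phi$ is unbounded. Comparing coefficients, we get
\[
\phi(0)\sigma_k(p)+\dr\,p\,\sigma_k'(p)+\int_0^\infty[\sigma_k(p)-\sigma_k(pe^{-y})]\Pi(dy)=(\lambda_k-p)\sigma_k(p),
\]
since the operator on the left multiplies $p^j$ by $\phi(j)$. Integrate this identity against $e^{-p\xi}dp/p$ with $\xi>0$. Fubini's theorem applies because $|\sigma_k(p)-\sigma_k(pe^{-y})|\le C_k\min\{1,y\}(p+p^{k+1})$. We obtain
\[
\phi(0)h_k-\dr\,\xi h_k'-Kh_k=\lambda_kh_k+h_k',
\]
which is \eqref{eq:ode} on $(0,\infty)$. For $\xi$ in a compact subset of the slit plane and $w\ge1$, both $h_k(w\xi)$ and $h_k'(w\xi)$ are bounded. So $Kh_k$ is holomorphic, and \eqref{eq:ode} extends to the slit plane.

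By \eqref{eq:hk} and \eqref{eq:ak}, $h_k$ decreases on $(0,\infty)$ from $h_k(0+)=a_k$. Hence $Kh_k\le0$ there, and \eqref{eq:ode} gives $0\le-h_k'\le\lambda_ka_k$. By \eqref{eq:hlap}, $|h_k(\xi)|\le h_k(\Re\xi)$ and $|h_k'(\xi)|\le-h_k'(\Re\xi)$. This proves the bounds for $\Re\xi>0$, and they extend to $\Re\xi=0$ by continuity.

Finally, Proposition \ref{prop:taylor} gives
\[
\sum_{k\ge1}e^{-\lambda_kt}\sigma_k(p)=\Eb[e^{-pI_\phi(t)}]-\Eb[e^{-pI_0}]=p\int_0^\infty e^{-px}[H(t,x)-F_0(x)]\,dx.
\]
All terms are non-negative. Integrating against $e^{-p\xi}dp/p$ yields \eqref{eq:stieltjes}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:time}]
Let $\mu_j(t)=\Eb[I_\phi^j(t)]$. Applying \eqref{eq:rec} to $\phi+q$ shows, as in \cite{BS}, that $\mu_j$ has Laplace transform $j!/(q\prod_{i=1}^j(q+\phi(i)))$. Equivalently,
\begin{equation}\label{eq:mom}
\mu_0=1,\qquad\mu_j'=j\mu_{j-1}-\phi(j)\mu_j,\quad\mu_j(0)=0,\qquad j\ge1.
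\end{equation}
So $\mu_j$ is entire, and $\mu_j(t)\sim t^j$ as $t\to0$. Define a linear functional on polynomials by $\Lambda_t(u^j)=\mu_j(t)/b(t)^j$. It is holomorphic in $t\in\mathcal D$. We have $\Lambda_0f=f(1)$, and $\Lambda_tf=\Eb[f(Y_t)]$ for $t>0$. Let $\Pi_*=\Pi+\phi(0)\delta_\infty$, and put
\[
\mathcal Gf(u)=\int_{(0,\infty]}[f(ue^{-y})-f(u)]\,\Pi_*(dy).
\]
Since $b'=1-\dr b$, equation \eqref{eq:mom} becomes
\[
\partial_t\Lambda_tf=\Lambda_t\Big(\frac{1-u}{b(t)}f'+\mathcal Gf\Big),\qquad t\in\mathcal D\setminus\{0\}.
\]

Fix such a $t$. Join $0$ to $t$ within $\mathcal D$ by the path $s(r)=\dr^{-1}\log_0(1+r(e^{\dr t}-1))$, $0\le r\le1$. If $\dr=0$, this means $s(r)=rt$. The path is chosen so that $s'(r)/b(s(r))=1/r$. Write $f_a(u)=f(1-a(1-u))$. For $0<r\le\rho\le1$, the first-order terms cancel in the derivative of $r\mapsto\Lambda_{s(r)}f_{r/\rho}$. Hence
\begin{equation}\label{eq:duhamel}
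\Lambda_{s(\rho)}f=f(1)+\int_0^\rho s'(r)\,\Lambda_{s(r)}\mathcal Gf_{r/\rho}\,dr.
\end{equation}

Let $\Delta\supset[0,1]$ be a closed disc of radius $R$. Give the polynomials of degree at most $N$ the supremum norm on $\Delta$. By convexity, $\|f_a\|\le\|f\|$ for $a\in[0,1]$. Bernstein's inequality $\|f'\|\le N\|f\|/R$, together with $|u|\le2R$ on $\Delta$, gives
\[
\|\mathcal G\|\le2\int_{(0,\infty]}\min\{1,Ny\}\,\Pi_*(dy)=o(N).
\]
By \eqref{eq:duhamel} and Gr\"onwall's lemma, $\|\Lambda_t\|\le\exp(\|\mathcal G\|\int_0^1|s'(r)|dr)=e^{o(N)}$, locally uniformly in $t\in\mathcal D$.

For $\zeta\notin\Delta$, expand $u\mapsto\int_u^1(\zeta-y)^{-1}dy$ in a Taylor series about the centre of $\Delta$. The norms of its terms decay geometrically, locally uniformly in $\zeta$. Applying $\Lambda_t$ term by term therefore gives a holomorphic function on $\mathcal D\times(\Cb\setminus\Delta)$. For $t>0$ it equals $\Eb\int_{Y_t}^1(\zeta-y)^{-1}dy=\mathcal C(t,\zeta)$. Every $\zeta\notin[0,1]$ lies outside some such disc, and the extensions agree by the identity theorem in $t$. This proves the first assertion.

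Now let $f(1)=0$, and take $\rho=1$ and $t\downarrow0$ in \eqref{eq:duhamel}. We find that
\[
\frac1t\Eb[f(Y_t)]\longrightarrow\int_0^1(\mathcal Gf_r)(1)\,dr=\int f\,d\chi,
\]
where $\chi$ is the image of $dr\otimes\Pi_*(dy)$ under $(r,y)\mapsto1-r(1-e^{-y})$. So the finite measures $t^{-1}(1-u)\Pb(Y_t\in du)$ on $[0,1]$ converge weakly to the atomless measure $(1-u)\chi(du)$. Consequently, for $0<u<1$,
\[
\frac1tG(t,u)\longrightarrow\chi([0,u])=\int_{(0,\infty]}\Big(1-\frac{1-u}{1-e^{-y}}\Big)_+\Pi_*(dy).
\]
Substituting $u=1/w$ and $v=e^y-1$ gives \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $\Omega'$ be a convex domain, relatively compact in $\Omega$, which contains $S$ and a given compact set. The domain $\Omega'\setminus S$ is regular for the Dirichlet problem. So the harmonic measure $\varpi(t)$ of $S$ in this domain is positive, and it extends continuously by the value $1$ on $S$; see \cite[Chapter 4]{R}.

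The functions $u_j=j^{-1}\ln|f_j|$ are subharmonic and uniformly bounded above on $\overline{\Omega'}$. Bound each $u_j$ by its integral against harmonic measure, which does not charge points, and apply Fatou's lemma. This gives
\[
\limsup_ju_j(t)\le g(t):=\varpi(t)\ln B+(1-\varpi(t))\ln A
\]
for every $t\in\Omega'$ other than the endpoints of $S$.

Hartogs' lemma \cite[Theorem 1.6.13]{H} concerns subharmonic functions that are locally uniformly bounded above. It states that a pointwise bound $\limsup_ju_j\le c$ holds uniformly on compact sets. Since $g$ is continuous, we get $\limsup_j\sup_Eu_j\le\max_Eg$ for each compact $E\subset\Omega'$ which avoids the endpoints. The maximum principle on small discs about the endpoints removes this restriction. Both assertions follow, because $g<\ln A$ on $\Omega'$ and $g=\ln B$ on $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:joint}]
Put $\Sigma(t,\xi)=\mathcal C(t,\xi/b(t))$. By Lemma \ref{lem:time}, this function is holomorphic for $t$ near $t_1$ and $\xi$ outside the complex segment $[0,b(t)]$. For real $t$,
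\[
\Sigma(t,\xi)=\int_0^{b(t)}\frac{H(t,x)}{\xi-x}\,dx.
\]
Let $\xi_1=x_1+i$, and let $\delta(t)$ be the distance from $\xi_1$ to $[0,b(t)]$. Choose $\ell>0$ and a disc $V$ about $t_1$ so small that three conditions hold. The hypothesis is valid on $V$ for $x\in Q:=[x_1-\ell,x_1+\ell]$; we have $Q\subset(0,b(t))$ for real $t\in V$; and $\delta\ge1/2$ on $V$.

Let $f_j(t)$ be the Taylor coefficients of $\Sigma(t,\cdot)$ at $\xi_1$. By Cauchy's estimates, their rate on a compact set $E\subset V$ is at most $\max_E1/\delta\le2$. The functions
\[
g_j(t)=(-1)^j\int_Q\frac{H(t,x)}{(\xi_1-x)^{j+1}}\,dx
\]
are holomorphic and uniformly bounded on $V$. For real $t$, the difference $f_j(t)-g_j(t)$ is the same integral taken over $[0,b(t)]\setminus Q$. Its rate at such $t$ is therefore at most $(1+\ell^2)^{-1/2}<1$. By Lemma \ref{lem:two}(b), the sequence $(f_j-g_j)$ has rate at most $1$ on a smaller disc $V'$ about $t_1$. Hence so does $(f_j)$.

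For $t$ near $t_1$ with $\Im t<0$, we have $\Im b(t)<0$, since $b'(t_1)>0$. The segment $[0,b(t)]$ then lies in the closed lower half-plane and misses $x_1$. So $\delta(t)>1$. Applying Lemma \ref{lem:two}(a) in $V'$ to a segment of such points, we see that $(f_j)$ has rate less than $1$ near $t_1$.

Thus $\Sigma^+(t,\xi)=\sum_jf_j(t)(\xi-\xi_1)^j$ is holomorphic for $t$ near $t_1$ and $\xi$ in a disc about $\xi_1$ of radius greater than $1$. This disc contains $x_1$. By Stieltjes inversion and right-continuity, $H(t,x)=-\pi^{-1}\Im\Sigma^+(t,x)$ for real $(t,x)$ near $(t_1,x_1)$. Hence $H$ is real analytic there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} A.~Barker and M.~Savov. Bivariate Bernstein-gamma functions and moments of exponential functionals of subordinators. \emph{Stochastic Process. Appl.}, 131:454--497, 2021. arXiv:1907.07966.
\bibitem{BY} J.~Bertoin and M.~Yor. Exponential functionals of L\'evy processes. \emph{Probab. Surv.}, 2:191--212, 2005.
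\bibitem{CPY} P.~Carmona, F.~Petit and M.~Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.
\bibitem{H} L.~H\"ormander. \emph{An Introduction to Complex Analysis in Several Variables}. North-Holland, third edition, 1990.
\bibitem{HSX} D.~Hu, H.~Sayit and W.~Xia. Density estimation for exponential functionals of subordinators. arXiv:2509.17199, 2025.
\bibitem{MS} M.~Minchev and M.~Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114, 2025.
\bibitem{PSS} Z.~Palmowski, H.~Sariev and M.~Savov. Moments of exponential functionals of L\'evy processes on a deterministic horizon -- identities and explicit expressions. \emph{Bernoulli}, 30, 2024. arXiv:2303.02977.
\bibitem{PS18} P.~Patie and M.~Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.}, 23, paper no.~75, 2018.
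\bibitem{PS21} P.~Patie and M.~Savov. Spectral expansions of non-self-adjoint generalized Laguerre semigroups. \emph{Mem. Amer. Math. Soc.}, 272, 2021.
\bibitem{R} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{SV} P.~Salminen and L.~Vostrikova. On exponential functionals of processes with independent increments. \emph{Theory Probab. Appl.}, 63:267--291, 2018.
\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek. \emph{Bernstein Functions: Theory and Applications}. De Gruyter, second edition, 2012.
\bibitem{V} L.~Vostrikova. On distributions of exponential functionals of the processes with independent increments. \emph{Mod. Stoch. Theory Appl.}, 7, 2020. arXiv:1804.07069.
\bibitem{W} D.~V.~Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.
\bibitem{Y} M.~Yor. On some exponential functionals of Brownian motion. \emph{Adv. in Appl. Probab.}, 24:509--531, 1992.
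\end{thebibliography}

\end{document}
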